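\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\k{{\Bbbk}}
\def\id{{\mathrm{I}}}
\def\l{{\lambda}}
\def\sl{\mathfrak{sl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Categorical $\mathfrak{sl}_2$ equivalences via cancellation]{Equivalences from categorical $\mathfrak{sl}_2$ actions via cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

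\begin{abstract}
We give a short proof of the theorem of Cautis, Kamnitzer and Licata that the Rickard complex of a strong categorical sl(2) action has a unique convolution, and that this convolution is an equivalence. Both statements follow from one splitting property of the complex, which reduces invertibility to an identity in the split Grothendieck group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lifting the reflection}
In a finite-dimensional representation of $SL_2$, the Weyl reflection carries the space of weight $\l \ge 0$ to the space of weight $-\l$ by the operator $\sum_s (-1)^s f^{(\l+s)} e^{(s)}$. A categorical $\sl_2$ action replaces the weight spaces by categories $\D(\l)$, and $e,f$ by functors $\E,\F$. The alternating sum then becomes the {\bf Rickard complex}
$$\Theta_* = \bigl( \cdots \rightarrow \F^{(\l+2)}\E^{(2)}\la -2 \ra \rightarrow \F^{(\l+1)}\E\la -1 \ra \rightarrow \F^{(\l)} \bigr).$$

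For actions on abelian categories, Chuang and Rouquier \cite{CR} proved that $\Theta_*$ is a derived equivalence. For actions on triangulated categories, Cautis, Kamnitzer and Licata \cite{CKL} proved that $\Theta_*$ has a unique convolution $\T$, and that $\T: \D(\l) \rightarrow \D(-\l)$ is an equivalence. Applied to the action built in \cite{CKL2}, this identifies the derived categories of the cotangent bundles of complementary Grassmannians. Our purpose is to give a simpler proof of their theorem, restated below as Theorem \ref{th:main}.

\subsection{Proofs of the equivalence}
The earlier proofs known to us treat one highest weight at a time. In \cite{CR}, \cite{Ro} and \cite{V} one computes the homology of $\Theta_*$ in a categorified irreducible module, shows that it is an invertible bimodule, and then uses structure theory to reach general actions. Variants of this plan handle the odd and nil-Brauer analogues \cite{BK, BSW}. These arguments concern complexes up to homotopy or quasi-isomorphism. To treat convolutions, \cite{CKL} identifies $\Theta_*\F^{(p)}$ on highest weight objects with a Koszul complex, modulo maps of positive degree. It repeats the analysis for the adjoint complex and concludes with a spanning class. A separate degree estimate shows that $\T$ exists and is unique.

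We use only the following property (Theorem \ref{th:split}):
\begin{center}
\emph{the complex $\Theta_*\F^{(p)}$ is split exact in degrees less than $p$.}
\end{center}
It is proved by writing down one chain map. By adjunction, it shows that the cones which build $\T$ can be formed in exactly one way. It also shows that the product of $\T$ with the convolution of the adjoint complex has the expected class in the \emph{split} Grothendieck group. That class is $1$, so the Krull-Schmidt property finishes the proof. No highest weight objects, minimal categorifications, spanning classes or estimates of Ext groups between the $\Theta_s$ are needed.

\subsection{Related work}
For complexes with two terms, proving invertibility by splitting and cancellation goes back to Rickard \cite{Ri}. Our cancellation step is a form of Schanuel's lemma. Anno and Logvinenko \cite{AL} used an adjunction in place of Ext vanishing to prove that certain three-term complexes have unique convolutions.

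The auxiliary complexes of section \ref{sec:shifted} are the shifted Rickard complexes of Cautis \cite[section 4]{C}. Homotopy equivalences of the same kind as Proposition \ref{prop:step} appear there, in \cite[Proposition 2.31]{HRW} and in \cite{V}. Lemma \ref{lem:decomp} is a case of the known commutation formula for divided powers \cite{Ro, KLMS}. We prove both statements directly from the axioms. What we believe to be new is that the splitting property alone gives the whole theorem.

\section{Strong categorical $\sl_2$ actions and the main theorem}

Here we set out the hypotheses, carry out the decategorified computation and state the theorem.

\subsection{The axioms}\label{sec:axioms}
Fix a field $\k$ and an {\bf enhanced strong categorical $\sl_2$ action} in the sense of \cite[section 2]{CKL}. We recall the parts of the definition that we use.

There are $\k$-linear triangulated categories $\D(\mu)$ with a grading shift $\la 1 \ra$, and graded triangulated categories $\D(\mu,\nu)$ whose objects we call {\bf kernels}. All of these vanish when a weight lies outside $[-N,N]$. A kernel gives a functor $\D(\mu) \rightarrow \D(\nu)$, and a distinguished triangle of kernels gives a distinguished triangle on each object. Composition of functors lifts to a monoidal product of kernels, written as juxtaposition, with unit $\id$. Every kernel is uniquely a finite direct sum of indecomposables (the Krull-Schmidt property).

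\begin{Remark}
As usual, a monoidal product on graded triangulated categories is understood to be graded and exact in each variable, as it is for Fourier-Mukai kernels and DG bimodules. Such compatibilities are left implicit in \cite{CKL}, where $\T$ is treated as an exact functor with adjoints.
\end{Remark}

A morphism $K \rightarrow L \la i \ra$ has {\bf degree} $i$. All our morphisms are homogeneous, and we mostly suppress $\la \cdot \ra$: each summand, and each term of a complex, carries the shift which gives the maps degree zero. Maps $K_j \rightarrow L$ {\bf decompose} $L$ if together they form an isomorphism $\bigoplus_j K_j \rightarrow L$.

The action provides kernels $\E^{(r)}$ and $\F^{(r)}$, which raise and lower the weight by $2r$, with $\E^{(0)} = \F^{(0)} = \id$. It also provides morphisms $X: \F \rightarrow \F$ and $T: \F\F \rightarrow \F\F$ of degrees $2$ and $-2$. On a product with one distinguished factor $\F$, we write $x$ for $X$ acting on that factor. The following hold for kernels.
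\begin{enumerate}
\item[(i)] Up to shift, $\F^{(r)}$ is left and right adjoint to $\E^{(r)}$. We write $\eta: \id \rightarrow \E\F$ and $\varepsilon: \F\E \rightarrow \id$ for the unit and counit which make $\F$ left adjoint to $\E$.

\item[(ii)] There are maps $\iota: \F^{(r)} \rightarrow \F\F^{(r-1)}$ and $\iota: \F^{(r)} \rightarrow \F^{(r-1)}\F$ of degree $1-r$. In each case the maps $x^j\iota$, $0 \le j < r$, decompose the target. There are maps $\pi$ of the same degree in the opposite directions, with the dual property. Taking adjoints gives corresponding maps for $\E$.

\item[(iii)] Let $\sigma = (\E\F\varepsilon)(\E T \E)(\eta\F\E): \F\E \rightarrow \E\F$. In weight $\nu \ge 0$, the maps $\sigma$ and $x^j\eta$, $0 \le j < \nu$, decompose $\E\F$. In weight $\nu \le 0$, the kernel $\F\E$ is the sum of $\E\F$ and $-\nu$ copies of $\id$.

\item[(iv)] The nil affine Hecke relations hold on $\F^m$. Here $x_i$ is $X$ on the $i$th factor from the left, and $t_i$ is $T$ on factors $i$ and $i+1$. Thus the $t_i$ satisfy the braid relations, $t_i^2=0$, and
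$$x_it_i - t_ix_{i+1} = 1 = t_ix_i - x_{i+1}t_i.$$

\item[(v)] For $r \ge 0$, endomorphisms of $\F^{(r)}$ of negative degree vanish, and those of degree zero are scalars.
\end{enumerate}

\subsection{The reflection on the Grothendieck group}
Let $V(\mu)$ be the complexified Grothendieck group of the triangulated category $\D(\mu)$. Then $\bigoplus_\mu V(\mu)$ is a $U_q(\sl_2)$-module, with $q$ acting by $\la -1 \ra$. We write $[m]$ and $\qbin{m}{r}$ for the symmetric quantum integers and binomial coefficients.

Fix $\l \ge 0$ for the rest of the paper. The {\bf reflection element} $t$ is Lusztig's operator $T'_{1}$ \cite[5.2]{Lu}. It satisfies $tv = f^{(\mu)}v$ for $v$ of highest weight $\mu$, and $tf = -ek^{-1}t$. So if $v$ has highest weight $\l+2p$, then
\begin{equation}\label{eq:t}
t f^{(p)}v = (-1)^p q^{p(\l+p+1)} f^{(\l+p)}v.
\end{equation}
The next fact is standard, and we include a proof for completeness.

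\begin{Proposition}\label{prop:K}
Let $\theta = \sum_s (-q)^s f^{(\l+s)}e^{(s)}$ act in weight $\l$, and let $\psi = \sum_s (-q)^{-s} f^{(s)}e^{(\l+s)}$ act in weight $-\l$. Then $\theta = t$. Moreover, at $q=1$ the operators $\theta$ and $\psi$ are mutually inverse on every locally finite $\sl_2(\C)$-module.
\end{Proposition}

\begin{proof}
Let $v$ have highest weight $\l+2p$. From $e^{(r)}f^{(m)}v = \qbin{\l+2p-m+r}{r} f^{(m-r)}v$ we get
$$f^{(\l+s)}e^{(s)} f^{(p)}v = c_s f^{(\l+p)}v, \qquad f^{(s)}e^{(\l+s)} f^{(\l+p)}v = c_s f^{(p)}v,$$
where $c_s = \qbin{p}{s}\qbin{\l+p+s}{p}$. As a function of $s$, the product $q^s\qbin{\l+p+s}{p}$ is a linear combination of the $z^s$ with $z = q^{p+1-2i}$, $0 \le i \le p$. The coefficient for $z = q^{p+1}$ is $\prod_{i=1}^p q^{\l+i}/(q^i-q^{-i})$. The $q$-binomial theorem says that
$$\sum_s (-1)^s \qbin{p}{s} z^s = \prod_{i=1}^p (1 - zq^{2i-p-1}),$$
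so only $z=q^{p+1}$ contributes, and $\sum_s (-q)^s c_s = \prod_{i=1}^p (-q^{\l+2i})$. This is the scalar in (\ref{eq:t}), which proves both claims on irreducible modules.

The second claim follows by complete reducibility. For the first, moving each $e$ to the right in Lusztig's formula writes $t$ in weight $\l$ as $\sum_s b_s f^{(\l+s)}e^{(s)}$, with universal $b_s \in \Z[q,q^{-1}]$. The irreducible modules determine the $b_s$, because $c_p \ne 0$ and $c_s = 0$ for $s>p$.
\end{proof}

\subsection{The complex and its convolution}
Put $\Theta_s = \F^{(\l+s)}\E^{(s)}\la -s \ra \in \D(\l,-\l)$ for $s \ge 0$. This vanishes when $\l+2s>N$. The differential is
$$d: \F^{(\l+s)}\E^{(s)} \xrightarrow{\iota\iota} \F^{(\l+s-1)}\F\E\E^{(s-1)} \xrightarrow{\varepsilon} \F^{(\l+s-1)}\E^{(s-1)}.$$

A {\bf Postnikov system} for a complex $A_n \rightarrow \dots \rightarrow A_0$ in a triangulated category consists of distinguished triangles
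\begin{equation}\label{eq:post}
Z_p \xrightarrow{g_p} A_p \xrightarrow{h_p} Z_{p-1} \qquad (0 \le p \le n)
\end{equation}
with $Z_{-1}=0$ and $g_{p-1}h_p = d$. The object $Z_n[n]$ is then a {\bf convolution} of $A_*$.

\begin{Theorem}[{\cite[Theorem 2.8]{CKL}}]\label{th:main}
A convolution $\T$ of $\Theta_*$ exists and is unique up to isomorphism. The functor $\T: \D(\l) \rightarrow \D(-\l)$ is an equivalence, and it induces the map $t: V(\l) \rightarrow V(-\l)$.
\end{Theorem}

The proof shows a little more, namely that $\T$ is invertible as a kernel.

\subsection{The spherical case and plan of the proof}
Suppose that $N=2$ and $\l=0$. Then $\T$ is the cone of the counit $\F\E\la -1 \ra \rightarrow \id$. Let $\U[1]$ be the cone of the unit $\id \rightarrow \F\E\la 1 \ra$. By the triangle identities, both maps split after composing with $\F\E$. From this one obtains
$$\T\U \oplus \F\E\la 1 \ra \cong \id \oplus \F\E\la 1 \ra,$$
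and cancelling gives $\T\U \cong \id$.

The general proof has the same two steps. Section \ref{sec:split} supplies the splittings and section \ref{sec:proof} carries out the cancellation.

\section{Preliminaries}

This section contains the elementary facts about divided powers and complexes on which the proof rests.

\subsection{Divided powers}
For a polynomial $g$ in $x_1, \dots, x_m$, put $\partial_i g = (g - s_ig)/(x_i-x_{i+1})$, where $s_i$ exchanges $x_i$ and $x_{i+1}$. By (iv) we have $t_i g = (s_ig)t_i + \partial_i g$. Let $t_{w_0}$ and $\partial_{w_0}$ be the products along a reduced word for the longest element of $S_m$.

\begin{Lemma}\label{lem:div}
Up to a non-zero scalar, all ways of iterating $\iota$ give the same split monomorphism $\iota: \F^{(m)} \rightarrow \F^m$. It satisfies $t_i g \iota = (\partial_i g)\iota$. The map $t_{w_0}$ is a split epimorphism $\F^m \rightarrow \F^{(m)}$ followed by $\iota$.
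\end{Lemma}

\begin{proof}
Define $\iota$ by splitting off factors from the left. By (ii), the maps $x^\alpha\iota$ with $0 \le \alpha_i \le m-i$ decompose $\F^m$. So by (v), a map $\F^{(m)} \rightarrow \F^m$ is a multiple of $\iota$ if it has the same degree as $\iota$, and is zero if it has lower degree. This gives the first claim and $t_i\iota=0$, hence also the second claim. Finally $t_{w_0}x^\alpha\iota = (\partial_{w_0}x^\alpha)\iota$ equals $\iota$ for $\alpha = (m-1, \dots, 0)$, and vanishes for the other $\alpha$.
\end{proof}

We therefore regard $\F^{(m)}$ as a summand of $\F^m$, namely the image of $t_{w_0}$. Symmetric polynomials commute with $t_{w_0}$, so they act on $\F^{(m)}$. We also have $t_{w_0} = t_1 \cdots t_{m-1}t_{w_0'}$, where $w_0'$ is longest in $S_{m-1}$. So $t_1 \cdots t_{m-1}$ restricts to a split epimorphism $\F^{(m-1)}\F \rightarrow \F^{(m)}$. It has degree $1-m$, and maps of this degree are unique up to scalar by (ii) and (v).

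Rescaling $\iota$ and $\pi$ changes $\Theta_*$ only by an isomorphism. Hence we may assume that both maps $\iota$ in (ii) are inclusions, that
$$\pi = t_1 \cdots t_{m-1}: \F^{(m-1)}\F \rightarrow \F^{(m)},$$
and that $\iota: \E^{(m)} \rightarrow \E\E^{(m-1)}$ is the right adjoint of this $\pi$.

\subsection{Mates}
Let $A$ and $B$ be kernels with right adjoints $A_R$ and $B_R$. The {\bf mate} of $\phi: AK \rightarrow LB$ is the composite
$$\phi^\sharp: KB_R \rightarrow A_RAKB_R \xrightarrow{\phi} A_RLBB_R \rightarrow A_RL.$$
It is natural in $K$ and $L$. The triangle identities show that mates respect pasting \cite[section 2]{KS}: for $\chi: BK' \rightarrow L'C$ and $\omega: A'K' \rightarrow KB'$,
\begin{align}
\bigl((L\chi)(\phi K')\bigr)^\sharp &= (\phi^\sharp L')(K\chi^\sharp), \label{eq:M1} \\
\bigl((\phi B')(A\omega)\bigr)^\sharp &= (A'_R\phi^\sharp)(\omega^\sharp B_R). \label{eq:M2}
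\end{align}
For instance, $\sigma$ and $x^j\eta$ are the mates of $T$ and $X^j$. Their analogues for divided powers are
\begin{align*}
\eta_s &: \E^{(s-1)} \rightarrow \E^{(s)}\F, & &\text{the mate of } \iota: \F^{(s)} \rightarrow \F\F^{(s-1)}, \\
\varepsilon_s &: \F\E^{(s)} \rightarrow \E^{(s-1)}, & &\text{the mate of } \pi: \F^{(s-1)}\F \rightarrow \F^{(s)}, \\
\sigma_s &: \F\E^{(s)} \rightarrow \E^{(s)}\F, & &\text{the mate of } \iota\pi = t_1 \cdots t_s: \F^{(s)}\F \rightarrow \F\F^{(s)}.
\end{align*}
We set $\E^{(-1)}=0$, so that $\eta_0 = \varepsilon_0 = 0$, while $\sigma_0$ is the identity. Note that $\varepsilon_s = (\varepsilon\E^{(s-1)})(\F\iota)$.

\begin{Lemma}\label{lem:rel}
We have $(\varepsilon_{s+1}\F)(\F\eta_{s+1}) = \sigma_s$ and $x\sigma_s - \sigma_s x = \eta_s\varepsilon_s$.
\end{Lemma}

\begin{proof}
The first identity is a case of (\ref{eq:M1}). For the second, (iv) gives
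$$x_1t_1 \cdots t_s - t_1 \cdots t_s x_{s+1} = \sum_{i=1}^s t_1 \cdots t_{i-1}\,t_{i+1} \cdots t_s.$$
On $\F^{(s)}\F$ the terms with $i>1$ vanish, since $t_{i-1}$ commutes to the right and kills $\F^{(s)}$. The remaining term is $t_2 \cdots t_s = (\F\pi)(\iota\F)$, whose mate is $\eta_s\varepsilon_s$ by (\ref{eq:M1}).
\end{proof}

\subsection{Split exact complexes}
All our complexes lie in degrees $\ge 0$. A complex $A_*$ is {\bf split exact below $p$} if there are maps $\kappa_s: A_s \rightarrow A_{s+1}$ with $d\kappa_s + \kappa_{s-1}d = 1$ for all $s<p$. This property passes to direct summands and is preserved by additive functors.

\begin{Lemma}\label{lem:test}
If $\Hom(A_s,A_*)$ is exact in degrees less than $p$ for every $s$, then $A_*$ is split exact below $p$.
\end{Lemma}

\begin{proof}
Suppose that $s<p$ and that $\kappa_0, \dots, \kappa_{s-1}$ have been found. Then $1-\kappa_{s-1}d$ is a cycle in $\Hom(A_s,A_*)$, so it has the form $d\kappa_s$.
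\end{proof}

\subsection{Convolutions}\label{sec:conv}
Let $A_*$ be a bounded complex in a triangulated category.

\begin{Lemma}\label{lem:cycles}
Suppose that the triangles (\ref{eq:post}) have been constructed up to index $p$. Let $K$ be an object such that $\Hom(K[j],A_*)$ is exact in degrees less than $p$ for all $j \in \Z$. Then for $i \le p$ and all $j$, the map $\Hom(K[j],h_i)$ is surjective, and $g_i$ identifies $\Hom(K[j],Z_i)$ with the cycles in $\Hom(K[j],A_i)$.
\end{Lemma}

\begin{proof}
This is clear for $i=0$. If it holds for $i-1<p$, then $\Hom(K[j],Z_{i-1})$ consists of boundaries, so $\Hom(K[j],h_i)$ is surjective for all $j$. By the long exact sequence, $g_i$ identifies $\Hom(K[j],Z_i)$ with the kernel of this map. That kernel is the group of cycles, because $\Hom(K[j],g_{i-1})$ is injective.
\end{proof}

\begin{Corollary}\label{cor:conv}
\begin{enumerate}
\item[(a)] If $\Hom(A_p[j],A_*)$ is exact in degrees less than $p$ for all $p$ and $j$, then $A_*$ has a convolution, unique up to isomorphism.
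\item[(b)] If $A_*$ is split exact below $p$, then in any Postnikov system the triangles of index $i \le p$ split. In particular, for these $i$ we have $[Z_i] = \sum_{s \le i} (-1)^{i-s}[A_s]$ in the split Grothendieck group.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (a), suppose that the triangles have been constructed up to index $p-1$, and take $K=A_p$. The cycle $d: A_p \rightarrow A_{p-1}$ equals $g_{p-1}h_p$ for exactly one $h_p$. In turn $h_p$ determines the pair $(Z_p,g_p)$ up to isomorphism, so the claim follows by induction. For (b), taking $K=Z_{i-1}$ gives a section of $h_i$.
\end{proof}

Passing to the opposite category gives the same notions and results for a cochain complex $B^0 \rightarrow \dots \rightarrow B^n$. Its Postnikov systems consist of triangles
$$W^{p-1} \xrightarrow{k^p} B^p \rightarrow W^p$$
with $W^{-1}=0$, and the convolution is $W^n[-n]$.

\section{Splitting of the complex}\label{sec:split}

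All the computation with $\E$ and $\F$ goes into the following statement.

\begin{Theorem}\label{th:split}
For every $p \ge 0$, the complexes $\Theta_*\F^{(p)}$ and $\E^{(\l+p)}\Theta_*$ are split exact below $p$.
\end{Theorem}

We treat the first complex by composing with one $\F$ at a time. The claim about the second is a formal consequence.

\subsection{Decomposition of $\E^{(s)}\F$}

\begin{Lemma}\label{lem:decomp}
Let $\nu \ge 0$ and $s \ge 1$. On $\D(\nu)$, the maps $\sigma_s$ and $x^j\eta_s$, $0 \le j \le \nu+s-2$, decompose $\E^{(s)}\F$.
\end{Lemma}

\begin{proof}
Write $\gamma: \F\E^{(s)} \oplus (\E^{(s-1)})^{\oplus (\nu+s-1)} \rightarrow \E^{(s)}\F$ for the map in question. Move $\F$ to the left through $\E^s$ by applying (iii) $s$ times, the $i$th time in weight $\nu+2i-2$. This decomposes $\E^s\F$ into $\F\E^s$ and $s(\nu+s-1)$ copies of $\E^{s-1}$. Since $\E^r$ is a sum of $r!$ copies of $\E^{(r)}$, dividing by $s!$ shows that the source and target of $\gamma$ have equally many indecomposable summands.

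It is therefore enough to prove that $\gamma$ is a split epimorphism. Let $\rho: \E^s \rightarrow \E^{(s)}$ be the split epimorphism adjoint to $\F^{(s)} \subset \F^s$. We check, one summand at a time, that $\rho\F$ factors through $\gamma$. By (\ref{eq:M2}), the inclusions of the summands of $\E^s\F$ are the mates of
$$t_1 \cdots t_s: \F^s\F \rightarrow \F\F^s \qquad \text{and} \qquad t_1 \cdots t_{i-1}x_i^j: \F^s \rightarrow \F\F^{s-1},$$
where $1 \le i \le s$ and $0 \le j<\nu+2i-2$. By (\ref{eq:M1}), composing with $\rho\F$ amounts to restricting these maps along $\F^{(s)} \subset \F^s$.

The first map restricts to $\iota\pi$ followed by $\F\F^{(s)} \subset \F\F^s$, so its mate factors through $\sigma_s$. By Lemma \ref{lem:div}, the second restricts to the polynomial $\partial_1 \cdots \partial_{i-1}(x_i^j)$, whose degree in $x_1$ is at most $j-i+1 \le \nu+s-2$. Expanding in powers of $x_1$ writes it as a sum of maps
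$$\F^{(s)} \xrightarrow{x^l\iota} \F\F^{(s-1)} \xrightarrow{\F \phi_l} \F\F^{s-1} \qquad (l \le \nu+s-2).$$
The mates of these factor through the $x^l\eta_s$.
\end{proof}

\subsection{Composing the complex with $\F$}\label{sec:shifted}
For $0 \le a \le \mu$, let $\Theta^{a,\mu}_*$ have terms $\F^{(a+s)}\E^{(s)}$, with source $\D(\mu)$. Writing $m=a+s$, its differential is
$$d: \F^{(m)}\E^{(s)} \xrightarrow{\iota} \F^{(m-1)}\F\E^{(s)} \xrightarrow{\varepsilon_s} \F^{(m-1)}\E^{(s-1)}.$$
In particular $\Theta_* = \Theta_*^{\l,\l}$.

Let us check that $d^2=0$. The inclusion $\F^{(m)} \subset \F^{(m-2)}\F\F$ is fixed by $t_{m-1}x_{m-1}$, so it factors through $T$ on the last two factors. On the other hand $\varepsilon_{s-1}(\F\varepsilon_s)(T\E^{(s)})$ is the mate of $\pi(\pi\F)t_{s-1}$, which vanishes because $t_{w_0}t_{s-1}=0$ on $\F^s$.

\begin{Proposition}\label{prop:step}
The complex $\Theta^{a,\mu}_*\F$ is the direct sum of a contractible complex and $\mu-a+1$ copies of $\Theta^{a+1,\mu+2}_{*-1}$.
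\end{Proposition}

\begin{proof}
The term in degree $s$ is $C_s = \F^{(m)}\E^{(s)}\F$, where $m=a+s$. Let $x$ act on the final $\F$, so that $x$ commutes with $d$. Write $y_1, \dots, y_m$ for the actions of $X$ on the factors of $\F^m \supset \F^{(m)}$. Lemma \ref{lem:rel} gives
\begin{equation}\label{eq:two}
d\,\eta_s = \sigma_{s-1}\,\iota \qquad \text{and} \qquad x\sigma_{s-1} - \sigma_{s-1}y_m = \eta_{s-1}\varepsilon_{s-1}.
\end{equation}
Define
$$u_s = (x-y_1) \cdots (x-y_m)\,\eta_s: \ \Theta^{a+1,\mu+2}_{s-1} = \F^{(m)}\E^{(s-1)} \longrightarrow C_s.$$
This makes sense because the product is symmetric in the $y_i$. It is a chain map, since (\ref{eq:two}) gives
$$d\,u_s = \prod_{i<m}(x-y_i) \cdot (x\sigma_{s-1} - \sigma_{s-1}y_m)\,\iota = \prod_{i<m}(x-y_i) \cdot \eta_{s-1}\varepsilon_{s-1}\,\iota = u_{s-1}\,d.$$

By Lemma \ref{lem:decomp} with $\nu=\mu+2$, the maps $\sigma_s$ and $x^j\eta_s$, $0 \le j \le \mu+s$, decompose $C_s$. The polynomial defining $u_s$ is monic of degree $m$ in $x$, so replacing each $x^{m+i}\eta_s$ by $x^iu_s$ is a unitriangular change. Thus $C_s = P_s \oplus Q_s \oplus R_s$, where the three summands are decomposed respectively by
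$$\sigma_s, \qquad x^j\eta_s \ \ (0 \le j<m), \qquad x^iu_s \ \ (0 \le i \le \mu-a).$$
Here $Q_0=R_0=0$. The $R_s$ form a subcomplex, which is the sum of $\mu-a+1$ copies of $\Theta^{a+1,\mu+2}_{*-1}$.

By (\ref{eq:two}), the map $d\,x^j\eta_s = x^j\sigma_{s-1}\iota$ equals $\sigma_{s-1}y_m^j\iota$ plus maps which factor through the $x^i\eta_{s-1}$ with $i<j$. So the component $Q_s \rightarrow P_{s-1}$ of $d$ is given by the maps $y_m^j\iota$, $0 \le j<m$. By (ii) it is an isomorphism. Hence $d$ maps $Q_s$ isomorphically onto a summand $d(Q_s)$, and
$$C_{s-1} = d(Q_s) \oplus Q_{s-1} \oplus R_{s-1}.$$
The first two summands form a contractible subcomplex complementary to $R_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:split}]
Applying Proposition \ref{prop:step} $p$ times writes $\Theta_*\F^p$ as the sum of a contractible complex and a complex in degrees $\ge p$. So $\Theta_*\F^p$ is split exact below $p$, and so is its summand $\Theta_*\F^{(p)}$.

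Now put $A_* = \E^{(\l+p)}\Theta_*$. Then $A_*\F^p$ is split exact below $p$. So for any kernel $K$ the complex
$$\Hom(K\E^p, A_*) \cong \Hom(K, A_*\F^p)$$
is exact in degrees less than $p$. Each $A_s$ is a summand of a word in $\E$ and $\F$ which raises the weight by $2p$. By (iii), in every weight $\E\F$ is a summand of the sum of $\F\E$ and some copies of $\id$. Hence $A_s$ is a summand of a sum of words $\F^b\E^{b+p}$, and such a sum has the form $K\E^p$. Lemma \ref{lem:test} now applies.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Products of convolutions}
The class of a convolution in the split Grothendieck group is usually not the alternating sum of the terms. Given enough splittings, however, a product of two convolutions does have the expected class.

\begin{Proposition}\label{prop:cancel}
Let $A_*$ be a chain complex and $B^*$ a cochain complex of kernels, both in degrees $0, \dots, n$, with convolutions $A$ and $B$. Suppose that $A_*B^p$ and $A_pB^*$ are split exact below $p$ for every $p$. Then
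$$[AB] = \sum_{r,s} (-1)^{r+s}[A_rB^s]$$
in the split Grothendieck group of kernels. The same holds with all products taken in the opposite order.
\end{Proposition}

\begin{proof}
We use the notation of section \ref{sec:conv}. Composing a Postnikov system with a kernel gives another Postnikov system. So by Corollary \ref{cor:conv}(b) and its dual, the triangles
$$Z_pB^p \rightarrow A_pB^p \rightarrow Z_{p-1}B^p \qquad \text{and} \qquad A_pW^{p-1} \rightarrow A_pB^p \rightarrow A_pW^p$$
split. The product of the maps $g_p$ and $k^p$ factors in two ways:
$$Z_pW^{p-1} \rightarrow Z_pB^p \rightarrow A_pB^p \qquad \text{and} \qquad Z_pW^{p-1} \rightarrow A_pW^{p-1} \rightarrow A_pB^p.$$
The first arrows have cones $Z_pW^p$ and $Z_{p-1}W^{p-1}$ respectively. The second arrows are split monomorphisms, and following a map by a split monomorphism adds the complement to its cone. Computing the cone of the product in both ways gives
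$$Z_pW^p \oplus Z_{p-1}B^p \cong Z_{p-1}W^{p-1} \oplus A_pW^p.$$
Using Corollary \ref{cor:conv}(b) again to evaluate $[A_pW^p]$ and $[Z_{p-1}B^p]$, we obtain
$$[Z_pW^p] - [Z_{p-1}W^{p-1}] = \sum_{s \le p} (-1)^{p+s}[A_pB^s] + \sum_{r<p} (-1)^{r+p}[A_rB^p].$$
Summing over $p$ proves the formula, since $AB \cong Z_nW^n$. We used only that the product is exact in each variable, so the argument applies equally in the opposite order.
\end{proof}

\subsection{Proof of the equivalence}
Let $\Psi^*$ be the cochain complex obtained from $\Theta_*$ by taking right adjoints. Up to shift, $\Psi^s = \F^{(s)}\E^{(\l+s)} \in \D(-\l,\l)$. Taking right adjoints is additive and reverses products. So Theorem \ref{th:split} shows that all four complexes
\begin{equation}\label{eq:four}
\Theta_*\F^{(p)}, \qquad \E^{(p)}\Psi^*, \qquad \E^{(\l+p)}\Theta_*, \qquad \Psi^*\F^{(\l+p)}
\end{equation}
are split exact below $p$.

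\begin{Proposition}
The complexes $\Theta_*$ and $\Psi^*$ have convolutions $\T$ and $\U$, unique up to isomorphism.
\end{Proposition}

\begin{proof}
By adjunction,
\begin{align*}
\Hom(\Theta_p[j], \Theta_*) &\cong \Hom(\F^{(\l+p)}[j], \Theta_*\F^{(p)}), \\
\Hom(\Psi^*, \Psi^p[j]) &\cong \Hom(\E^{(p)}\Psi^*, \E^{(\l+p)}[j]).
\end{align*}
By (\ref{eq:four}) these complexes are exact in degrees less than $p$. Apply Corollary \ref{cor:conv}(a) and its dual.
\end{proof}

\begin{Proposition}
The kernels $\T\U$ and $\U\T$ are grading shifts of $\id$. In particular, $\T$ is an equivalence.
\end{Proposition}

\begin{proof}
Composing each complex in (\ref{eq:four}) with one more divided power shows that
$$\Theta_*\Psi^p, \qquad \Theta_p\Psi^*, \qquad \Psi^p\Theta_*, \qquad \Psi^*\Theta_p$$
are split exact below $p$. So Proposition \ref{prop:cancel} applies to both $\T\U$ and $\U\T$.

Let $M$ be the direct sum of the complexified split Grothendieck groups of all the $\D(\mu,\nu)$, modulo the relations $[K\la 1 \ra]=[K]$. By the Krull-Schmidt property, the indecomposable kernels up to shift form a basis of $M$. By (iii), composing on the left with $\E$ and $\F$ makes $M$ an $\sl_2(\C)$-module. It is locally finite because its weights are bounded. By (ii), the kernels $\E^{(r)}$ and $\F^{(r)}$ act by $e^{(r)}$ and $f^{(r)}$. Propositions \ref{prop:cancel} and \ref{prop:K} therefore give
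$$[\T\U] = \theta\psi\,[\id] = [\id] \qquad \text{and} \qquad [\U\T] = \psi\theta\,[\id] = [\id]$$
in $M$, where $\id$ is taken in weight $-\l$ and in weight $\l$ respectively. By (v), the kernel $\id$ is indecomposable or zero. So any kernel with the same class in $M$ is a grading shift of $\id$.
\end{proof}

Finally, evaluate the triangles (\ref{eq:post}) for $\Theta_*$ on an object of $\D(\l)$. This shows that $\T$ acts on $V(\l)$ by $\sum_s (-1)^s[\Theta_s] = \theta$, which equals $t$ by Proposition \ref{prop:K}. Theorem \ref{th:main} is proved. \qed

\end{document}
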